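\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title{Maximum Entropy Summary Trees at the Cost of $(\min,+)$-Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Summary Trees at the Cost of Convolution}
\institute{}
\maketitle
\sloppy

\begin{abstract}
A summary tree condenses a large node-weighted rooted tree to $k$ nodes. Cole and Karloff showed how to construct maximum entropy summary trees of an $n$-node tree, for all $k\le K$, in $O(K^2n)$ time. We reduce this to $O(Kn)$, deterministically and for real weights.

More generally, an $O(m^\alpha)$-time algorithm for $(\min,+)$-convolution, $1<\alpha\le2$, yields all $K$ optimal entropies, and any one optimal tree, in $O(K^{\alpha-1}n)$ time. With recent convolution algorithms this is $O(K^{0.999}n)$ expected time. We also give an exact algorithm running in time $O(n)+K^{O(\log K)}$. Finally, we prove a converse: computing the entropies to high precision has exactly the same exponent as integer $(\min,+)$-convolution.
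\end{abstract}

\section{Introduction}

How long does it take to find the most informative small picture of a large tree? Karloff and Shirley~\cite{KS} made this question precise by introducing summary trees. Informally, one may shrink a whole subtree to a point, and below each node one may lump one set of sibling subtrees into a single node. Among the resulting $k$-node trees, one wants the tree whose weight is spread most evenly.

Formally, let $T$ be an $n$-node rooted tree with nonnegative real node weights $w_v$ of sum $W>0$, and let $T_v$ be its subtree at $v$. A \emph{summary tree} of $T_v$ has one of two forms.
\begin{enumerate}
\item It is a single node representing all of $T_v$.
\item Its root represents $\{v\}$. A possibly empty set $U$ of children of $v$, with all their descendants, is represented by one child of the root, the \emph{group} node. Each child $x\notin U$ of $v$ contributes a summary tree of $T_x$, attached to the root.
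\end{enumerate}
If the nodes of a summary tree of $T$ represent sets of weights $W_1,\dots,W_k$, its entropy is $-\sum_i(W_i/W)\lg(W_i/W)$. Given $K\le n$, the task is to maximize the entropy for each $k=1,\dots,K$. As in~\cite{CK}, arithmetic on reals, including logarithms, takes unit time.

Cole and Karloff~\cite{CK} solved this problem in $O(K^2n+n\log n)$ time, and observed that selection removes the second term. They obtained $O(Kn)$ only for a greedy heuristic, which can miss the optimum. They also noted that listing all $K$ trees takes $\Omega(n+K^2)$ time, and raised the possibility of linear time for a single $k$.

We show that the problem is governed by \emph{$(\min,+)$-convolution}, henceforth just convolution: given sequences $X,Y$ of length $m$, compute $\min_{a+b=c}(X(a)+Y(b))$ for every $c$.

\begin{theorem}\label{main}
Let $1<\alpha\le2$, and suppose that real sequences of length $m$ can be convolved in $O(m^\alpha)$ time. Then the maximum entropies for $k=1,\dots,K$ can be computed in $O(K^{\alpha-1}n)$ time, after which an optimal $k$-node tree can be listed in $O(k\log^2n)$ time. In particular, with no hypothesis:
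\begin{enumerate}
\item[(a)] all $K$ optimal trees can be constructed deterministically in $O(Kn)$ time;
\item[(b)] all $K$ entropies, and any one optimal tree, can be found by a Las Vegas algorithm in $O(K^{0.999}n)$ expected time.
\end{enumerate}
\end{theorem}

When a tree is listed, a group is described simply as ``the remaining children.'' Part~(a) uses only the schoolbook convolution, and makes the exact algorithm asymptotically as fast as the greedy heuristic of~\cite{CK}. Part~(b) is of theoretical interest only.

As $n$ grows relative to $K$, the dependence on $K$ fades and eventually disappears.

\begin{theorem}\label{large}
Under the hypothesis of Theorem~\ref{main}, and for $K\ge2$, the $K$ maximum entropies can be computed in $O(L^{\alpha-1}n)$ time, where $L=1+K/2^{(\log_Kn)/20}$. All $K$ optimal trees can be constructed deterministically in $O(n)$ time if $n\ge K^{20\lg K}$, and hence in $O(n)+K^{O(\log K)}$ time in general.
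\end{theorem}

The exponent in Theorem~\ref{main} cannot be lowered except by speeding up convolution.

\begin{theorem}\label{equiv}
For $1<\alpha\le2$ the following are equivalent.
\begin{enumerate}
\item[(i)] Sequences of length $m$ with entries in $\{0,\dots,Q\}$ can be convolved in $m^\alpha\polylog(mQ)$ time.
\item[(ii)] For $0<\epsilon<1$, the maximum entropies for $k=1,\dots,K$ can be computed to within an additive $\epsilon$ in $K^{\alpha-1}n\polylog(n/\epsilon)$ time.
\end{enumerate}
In particular, an exact $O(K^{\alpha-1}n)$-time algorithm implies (i).
\end{theorem}

We also show that reaching the bound $O(n+K^2)$, even for the single value $k=K$, would give integer convolution in $\widetilde O(m^{5/3})$ time, where $\widetilde O$ hides polylogarithmic factors. Linear time would give $\widetilde O(m^{3/2})$. These are reductions, not unconditional lower bounds; the true exponent of convolution is unknown.

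\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & Known~\cite{CK} & New\\
\hline
All $K$ trees, deterministic & $O(K^2n)$ & $O(Kn)$\\
\hline
All $K$ entropies and one tree & $O(K^2n)$ & $O(K^{0.999}n)$ expected\\
\hline
All $K$ trees, $n\ge K^{20\lg K}$ & $O(K^2n)$ & $O(n)$\\
\hline
\end{tabular}
\vspace*{0.1in}
\caption{Time bounds for exact algorithms on real weights.}
\end{table}

\paragraph{Roadmap.}
Section~\ref{sec:prev} reviews the work we build on. Section~\ref{sec:struct} sharpens the known description of optimal groups. Section~\ref{sec:exact} proves Theorem~\ref{main}, using two lemmas from Section~\ref{sec:time}. Section~\ref{sec:large} proves Theorem~\ref{large}, and Section~\ref{sec:equiv} contains the converse results.

\section{Previous Work}\label{sec:prev}

The first exact algorithm~\cite{KS} required integral weights and took $O(K^2nW)$ time. Cole and Karloff~\cite{CK} proved that, when siblings are sorted by the weights of their subtrees, a group may be taken to be a prefix or a \emph{near-prefix}, that is, a prefix plus one later sibling. Their algorithm runs a separate dynamic program for each of up to $K$ choices of that sibling. We know of no later improvement of their bound. Our main new step is to handle all these choices in one pass.

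A related problem is tree sparsity, which asks for a heaviest rooted subtree with $k$ nodes. Backurs, Indyk and Schmidt~\cite{BIS} reduced convolution to it. They also used the heavy paths of Sleator and Tarjan~\cite{ST} to organize its dynamic program into convolutions, as did Cygan, Mucha, W\k{e}grzycki and W{\l}odarczyk~\cite{CMWW}. We borrow this use of heavy paths, and the idea of encoding sequences as paths. The objective in tree sparsity is additive over nodes, so nothing there corresponds to a group.

Alman and Vassilevska Williams~\cite{AV} recently gave a Las Vegas algorithm for the $(\min,+)$-product of real $N\times N$ matrices with expected time $O(N^{2.998})$. By a reduction of Bremner et al.~\cite{B}, a convolution of length $m$ amounts to $O(\sqrt m)$ such products with $N=O(\sqrt m)$, plus $O(m^{3/2})$ further work. Real sequences can therefore be convolved in $O(m^{1.999})$ expected time.

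\section{Structural Theorem}\label{sec:struct}

Let $f(x)=x\lg x$, with $f(0)=0$. The \emph{cost} of a summary tree is $\sum_if(W_i)$. For a summary tree of $T$, the entropy is $\lg W-\mathrm{cost}/W$, so we minimize cost. Merging nodes of weights $x$ and $y$ raises the cost by
\[
h(x,y)=f(x+y)-f(x)-f(y).
\]
This is $x+y$ times the binary entropy of $x/(x+y)$, so
\begin{equation}\label{hbounds}
2\min\{x,y\}\le h(x,y)\le x+y.
\end{equation}
Since $\partial h/\partial x=\lg(1+y/x)$, the symmetric function $h$ is nondecreasing in each argument, and
\begin{equation}\label{hslope}
h(x',y)-h(x,y)\ge x'-x\qquad\text{for }0\le x\le x'\le y.
\end{equation}

Let $n_v$ be the number of nodes of $T_v$, let the \emph{size} $s_v$ be their total weight, and let $d_v$ be the number of children of $v$. Part~(b) of the next lemma is from~\cite{CK}.

\begin{lemma}\label{step}
Let $S$ be a $k$-node summary tree of $T_v$.
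\begin{enumerate}
\item[(a)] If $k<n_v$, splitting some node of $S$ gives a $(k+1)$-node summary tree of no greater cost.
\item[(b)] If $k\ge2$, merging some two nodes of $S$ gives a $(k-1)$-node summary tree whose cost is greater by at most $s_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some node of $S$ represents at least two nodes of $T$. If it represents one subtree $T_x$, split it into $\{x\}$ and the group of all children of $x$. Otherwise it is a group of several subtrees, and we detach one. The cost does not rise because $h\ge0$.

(b) Take a deepest non-leaf of $S$. If it has one child, merge the two. Otherwise merge two of its children, including the group if there is one. Now apply~\eqref{hbounds}. \qed
\end{proof}

Let $C_v(k)$ be the least cost of a summary tree of $T_v$ with at most $k$ nodes. By Lemma~\ref{step}, it is attained with exactly $k$ nodes when $k\le n_v$, and $0\le C_v(k-1)-C_v(k)\le s_v$. We isolate what is needed to combine siblings.

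\begin{definition}
An \emph{item} is a size $s\ge0$ with a table $C(1),\dots,C(\mu)$ such that $C(1)=f(s)$ and $0\le C(t-1)-C(t)\le s$ for $2\le t\le\mu$.

Consider items $1,\dots,d$ with sizes $s_1\le\dots\le s_d$ and tables $C_l$ of lengths $\mu_l$. Write
\[
[i]=\{1,\dots,i\},\qquad P_i=s_1+\dots+s_i,\qquad g_l=C_l(1)-C_l(\mu_l).
\]
A \emph{plan} consists of a group $U\subseteq[d]$ and a budget $k_l\in[\mu_l]$ for each $l\notin U$. Its \emph{count} is $\sum_{l\notin U}k_l$, plus one if $U\ne\emptyset$. Its \emph{cost} is $f(\sum_{l\in U}s_l)+\sum_{l\notin U}C_l(k_l)$. Let $G(k)$ be the least cost of a plan of count at most $k$.
\end{definition}

The shape of $U$ in the following theorem, and the first two exchanges in its proof, are due to Cole and Karloff. The conditions involving $g$ are new. They will leave only linearly many pairs $(i,j)$ to consider.

\begin{theorem}\label{struct}
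For each $k\ge1$, the value $G(k)$ is attained by a plan in which either $U=[i]$ with $0\le i\le d$, or $U=[i]\cup\{j\}$ with $1\le i\le j-2$ and
\begin{enumerate}
\item[(a)] $k_l\ge2$ and $P_i<g_l$ whenever $i<l<j$;
\item[(b)] $P_i\le s_j$;
\item[(c)] if $i+\mu_j<j$, then $g_j<P_{i+\mu_j}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Among the optimal plans choose one minimizing $\sum_{l\in U}l$. Each change below lowers this sum without raising the count, so it must strictly raise the cost.

Suppose that $U$ is not a prefix. Then $|U|\ge2$, since a group with one member can be dissolved for free. Let $i+1$ be the least index outside $U$, let $j>i+1$ be the largest index in $U$, and let $x$ be the total size of $U\setminus\{j\}$.

Take any $l<j$ outside $U$. If $k_l=1$, exchanging the roles of $l$ and $j$ changes the cost by $h(x,s_l)-h(x,s_j)\le0$, which is impossible. So $k_l\ge2$. Now remove $j$ from $U$, give it budget~1, and decrease $k_l$ by one. As the cost must rise,
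\begin{equation}\label{exchange}
2\min\{x,s_j\}\le h(x,s_j)<C_l(k_l-1)-C_l(k_l)\le\min\{s_l,g_l\}.
\end{equation}
Taking $l=i+1$ and using $s_{i+1}\le s_j$ gives $2x<s_{i+1}$. Hence $U\setminus\{j\}$ has no index above $i+1$. Thus $U=[i]\cup\{j\}$, $i\ge1$ and $x=P_i$. This proves (b), and (a) follows from~\eqref{exchange}.

For (c), remove $j$ from $U$, give it budget $\mu_j$, and decrease each of $k_{i+1},\dots,k_{i+\mu_j}$ by one. The count is unchanged, and the cost rises by at most $(P_{i+\mu_j}-P_i)-h(P_i,s_j)-g_j$. This must be positive. \qed
\end{proof}

A plan of either form has count at least $d-i$. Consequently,
\begin{equation}\label{prefixlong}
i\ge d-k.
\end{equation}

\section{The Exact Algorithm}\label{sec:exact}

We express every part of the computation in one form.

\begin{definition}
A \emph{chain} is a sequence of layers over a set of at most three states. A layer is a set of directed edges between states, each with a nonnegative integer \emph{length} and a real \emph{cost}. Each layer has an integer \emph{span} $m\ge1$: it has $O(m)$ edges, all of length at most $m$. A \emph{walk} takes one edge from each layer in turn, each edge starting in the state where the previous one ended. Lengths and costs add along a walk.
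\end{definition}

To \emph{evaluate} a chain of total span $M$ is to find the least cost of a walk for each pair of end states and each length up to $\min\{M,K\}$. Lemma~\ref{chain} below does this in $O(M\min\{M,K\}^{\alpha-1})$ time.

\subsubsection*{Combining siblings.}
We first compute $G(k)$ for $k\le K$. The obstacle is the term $f(P_i+s_j)$, which seems to force a left-to-right sweep to remember $i$ until it reaches $j$. Our sweep forgets $i$ and, on reaching $j$, guesses a value $i'$. We arrange that a wrong guess never helps. A guess that is too small is charged an extra node, and a guess that is too large is charged enough cost to pay for the nodes it saves.

Let $l_0=\max\{1,d-K\}$. We maintain a stack of indices, increasing from bottom to top, whose contents just before item $l$ are $A_l$:
\[
A_{l_0}=\emptyset,\qquad A_{l+1}=\{i\in A_l:P_i<g_l\}\cup\{l\}.
\]
Since $P_i$ is nondecreasing, the indices discarded at step $l$ are at the top. Let $p_l$ be their number and let $a_l=|A_l|$. Then
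\begin{equation}\label{stack}
a_{l+1}=a_l-p_l+1,
\end{equation}
and index $i$ is at height $a_{i+1}$ for as long as it stays on the stack. The \emph{window} at $l$ consists of the top $p_l+\mu_l$ indices of $A_l$, or all of $A_l$ if there are fewer.

The chain has states $0$ (in the prefix), $1$ (between $i$ and $j$) and $2$ (past the group). For $l=l_0,\dots,d$, layer $l$ has the following edges.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Edge & One for each & Length & Cost\\
\hline
$0\to0$ & & $0$ & $0$\\
$0\to1$, $0\to2$ & & $1$ & $f(P_l)$\\
$1\to1$ & $2\le k_l\le\mu_l$ & $k_l-1+p_l$ & $C_l(k_l)$\\
$1\to2$ & $i'$ in the window at $l$ with $P_{i'}\le s_l$ & $a_l-a_{i'+1}$ & $f(s_l)+h(P_{i'},s_l)$\\
$2\to2$ & $1\le k_l\le\mu_l$ & $k_l$ & $C_l(k_l)$\\
\hline
\end{tabular}
\end{center}
The length $a_l-a_{i'+1}$ is the number of indices above $i'$ in $A_l$, so layer $l$ has span $p_l+\mu_l$. Call a walk \emph{accepting} if it starts in state $0$ or $2$ and ends in state $2$.

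\begin{lemma}\label{siblings}
For $1\le k\le K$, the least cost of an accepting walk of length at most $k$ is $G(k)$.
\end{lemma}
\begin{proof}
We first describe the accepting walks of length at most $K$. If such a walk starts in state $2$, there are at most $K$ layers, so $l_0=1$ and the walk is a plan with $U=\emptyset$. A walk taking $0\to2$ in layer $i$ is a plan with $U=[i]$. In both cases length equals count and the costs agree.

Any other accepting walk takes $0\to1$ in some layer $i$, and $1\to2$ in some layer $j>i$ with a guess $i'\in A_j$. Let $\sum'$ denote summation over $l>i$, $l\ne j$. By~\eqref{stack}, $\sum_{i<l<j}(p_l-1)=a_{i+1}-a_j$. Hence the walk has
\begin{align*}
\text{length}&=1+\textstyle\sum' k_l+a_{i+1}-a_{i'+1},\\
\text{cost}&=f(P_i)+f(s_j)+h(P_{i'},s_j)+\textstyle\sum' C_l(k_l).
\end{align*}
We turn it into a plan whose count is at most this length and whose cost is at most this cost.
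\begin{enumerate}
\item $i'=i$. Take $U=[i]\cup\{j\}$ with the budgets $k_l$. Both quantities agree exactly.
\item $i'<i$. Since $i'\in A_j$, it lies below $i$ in $A_{i+1}$, so $a_{i+1}-a_{i'+1}\ge1$. Take $U=[i]$ and $k_j=1$. The count is $2+\sum'k_l$, and the cost is that of the walk minus $h(P_{i'},s_j)$.
\item $i'>i$. By~\eqref{stack}, $a_{i'+1}-a_{i+1}\le i'-i$. Take $U=[i]\cup\{j\}$ and decrease each of $k_{i+1},\dots,k_{i'}$ by one. This is allowed because $i'<j$, so these budgets come from $1\to1$ edges. The count is $1+\sum'k_l-(i'-i)$. The decreases add at most $P_{i'}-P_i$ to the cost. On the other hand, the plan pays $h(P_i,s_j)$ in place of $h(P_{i'},s_j)$. Since $P_{i'}\le s_j$, this saves at least $P_{i'}-P_i$ by~\eqref{hslope}.
\end{enumerate}
So no accepting walk of length at most $k$ costs less than $G(k)$.

Conversely, take the optimal plan of Theorem~\ref{struct}. If $U=\emptyset$, then $d\le K$ and the plan is a walk. Otherwise $i\ge l_0$ by~\eqref{prefixlong}, and a plan with $U=[i]$ is again a walk. Let $U=[i]\cup\{j\}$. By (a), the required $1\to1$ edges exist and $i\in A_j$. By (b), the guess $i'=i$ is available provided $i$ is in the window at $j$. If it is not, then $A_j$ has at least $p_j+\mu_j$ indices above $i$, and at least $\mu_j$ of them survive step $j$. The largest of these, $r$, satisfies $i+\mu_j\le r<j$ and $P_r<g_j$, contradicting (c). Thus the plan is a walk as in Case~1. \qed
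\end{proof}

\begin{corollary}\label{sibtime}
Let $M=\sum_{l\ge l_0}\mu_l$. Given items $l_0,\dots,d$ in order, and the total size of the others, the values $G(k)$ for $k\le\min\{M,K\}$ can be computed in $O(M\min\{M,K\}^{\alpha-1})$ time.
\end{corollary}
\begin{proof}
Each index is popped at most once, so the total span is at most $2M$ and the chain can be built in $O(M)$ time. Evaluate it and take prefix minima. \qed
\end{proof}
If $M<K$, then $l_0=1$ and no plan has count above $M$, so no further values are needed.

\subsubsection*{Combining the nodes of a path.}
For each non-leaf $v$, call one child $u$ with the largest $n_u$ \emph{heavy}, and call the other children \emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}, each ending at a leaf. We compute $C_x(1),\dots,C_x(\min\{n_x,K\})$ only for the top nodes $x$ of these paths, working bottom-up.

Fix such a path. Each light child $u$ of a node $v$ on it is already available as an item of length $\min\{n_u,K\}$. For each non-leaf $v$ on the path we apply Corollary~\ref{sibtime} twice:
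\begin{itemize}
\item $G_v$ is the function $G$ for the light children of $v$. If there are none, its only entry is $G_v(0)=0$.
\item $G'_v$ is the function $G$ for the light children together with the heavy child, whose table is cut down to its first entry.
\end{itemize}
We then form a chain with states \emph{open} and \emph{closed}, and one layer for each node $v$ of the path, from the top down. There is one edge for each computed entry of $G_v$ and $G'_v$, and two more.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Edge & Length & Cost\\
\hline
open $\to$ open & $1+a$ & $f(w_v)+G_v(a)$\\
open $\to$ closed & $1+a$ & $f(w_v)+G'_v(a)$\\
open $\to$ closed & $1$ & $f(s_v)$\\
closed $\to$ closed & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
The leaf has only the last two edges.

For $k\le K$, $C_x(k)$ is the least cost of an open-to-closed walk of length at most $k$. Indeed, each such walk describes a summary tree of the same cost with at most $k$ nodes. Conversely, there are three possibilities for a summary tree of $T_v$. It may be a single node, which is the third edge. Its root may be $\{v\}$ with the heavy child in the group, which is covered by $G'_v$. Otherwise it consists of $\{v\}$, a plan for the light children, and an independently chosen summary tree for the heavy child. This is an open-to-open edge followed by the rest of the walk.

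\begin{proof}[of Theorem~\ref{main}]
Correctness was shown above. As in~\cite{CK}, we select the $K+1$ largest items at each node and sort only those. This takes $O(n\log(2K))=O(K^{\alpha-1}n)$ time in all.

Let $m_v=2+\sum_u\min\{n_u,K\}$, summed over the light children $u$ of $v$. This serves as the span of layer $v$, and it bounds $M$ in both uses of Corollary~\ref{sibtime} at $v$. Let $M_x\le2n_x$ be the sum of $m_v$ over the heavy path with top $x$. The work for that path is
\[
O(M_x\min\{n_x,K\}^{\alpha-1}).
\]
If one top is a proper descendant of another, its subtree has at most half as many nodes. So Lemma~\ref{halving} below applies to the subtrees of the tops.

The tops with $n_x\le K$ contribute $O(\sum n_x^\alpha)$, which that lemma bounds by $O(K^{\alpha-1}n)$. For the tops with $n_x>K$ it suffices to show that $\sum M_x=O(n)$. Their paths are disjoint. The light subtrees with at most $K$ nodes that hang from these paths are also disjoint. The light subtrees with more than $K$ nodes contribute $K$ each, and by the lemma there are $O(n/K)$ of them. The total time is therefore $O(K^{\alpha-1}n)$.

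To recover a tree, keep all arrays computed in Lemma~\ref{chain}. An optimal subwalk of length $t$ is split into its parts by scanning these arrays, in $O(t+1)$ time. A subwalk of length $0$ need not be split: it stays in state $0$, stays closed, or is a single $1\to2$ edge. The recursion has depth $O(\log n)$, so a walk of length $t\ge1$ is recovered in $O(t\log n)$ time. The proof of Lemma~\ref{siblings} converts walks into plans in $O(t)$ time. The budgets that a heavy path passes to light children sum to at most its own budget, and a node has at most $\lg n$ light ancestors. This gives $O(k\log^2n)$ time. If the tree has fewer than $k$ nodes, Lemma~\ref{step}(a) completes it in $O(k)$ time.

For (a), use the schoolbook convolution and record where each minimum is attained. Each split then takes constant time. All the chains together have $O(n)$ layers, so each tree is recovered in $O(n)$ time. For (b), use $\alpha=1.999$ from Section~\ref{sec:prev}, and note that $K\log^2n=O(K^{0.999}n)$ for $K\le n$. \qed
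\end{proof}

\section{Lemmas for Running Time Analysis}\label{sec:time}

Give each element of a finite set a weight of at least $1$, with total $M$, and write $m(I)$ for the weight of a subset $I$. A family of nonempty subsets is \emph{halving} if any two distinct members are either disjoint, or nested with the smaller having at most half the weight of the larger.

\begin{lemma}\label{halving}
A halving family has at most $M/2^q$ members with weight in $[2^q,2^{q+1})$. Consequently it has $O(M/K)$ members of weight above $K$, and
\[
\sum_I\min\{m(I),K\}^\alpha=O(M\min\{M,K\}^{\alpha-1}).
\]
\end{lemma}
\begin{proof}
Members in the same weight class cannot be nested, so they are disjoint. This gives the first claim, and summing over classes gives the second. Class $q$ contributes at most $(M/2^q)\min\{2^{q+1},K\}^\alpha$ to the sum, and is empty if $2^q>M$. As $\alpha>1$, these bounds increase geometrically until $2^q$ is about $K$ and decrease geometrically afterwards. \qed
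\end{proof}

\begin{lemma}\label{chain}
A chain of total span $M$ can be evaluated in $O(M\min\{M,K\}^{\alpha-1})$ time.
\end{lemma}
\begin{proof}
Weight each layer by its span. For an interval $I$ of layers and each pair of states, we store the least cost of a walk through $I$ of each length up to $\min\{m(I),K\}$. Lengths are nonnegative, so longer walks are never needed. The arrays for the union of two adjacent intervals are obtained by a constant number of convolutions, followed by a minimum over the middle state. A sufficiently large number stands in for $\infty$.

Split $I$ into one layer and two possibly empty intervals of weight at most $m(I)/2$, and recurse on the latter. Combining the three parts takes $O(\min\{m(I),K\}^\alpha)$ time. The intervals in the recursion form a halving family, so Lemma~\ref{halving} bounds the total. Reading the edges takes $O(M)$ time. Finding the splitting layers by binary search on prefix sums takes $O(\sum_q(q+1)M/2^q)=O(M)$ time. \qed
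\end{proof}

\section{Algorithm for Very Large Trees}\label{sec:large}

We now show that only polynomially many subtrees can receive most of a given budget. Suppose we want $C_v(k)$ for $k\le B$, where $B\ge4$. We assume $s_v>0$, since otherwise all costs are $0$.

Call a child \emph{major} if it is among the last $B+1$ children of its parent in order of size, with ties broken in a fixed way. A node $u$ of $T_v$ is \emph{eligible} if $s_u>0$ and $u$ is reached from $v$ in at most $B/4$ steps, each to a major child. Let $R$ consist of the $B^5$ eligible nodes of largest size, with ancestors preferred in ties, or of all eligible nodes if there are fewer. Thus $R$ is a subtree containing $v$. Its \emph{frontier} is the set of major children of nodes in $R$ that are not themselves in $R$.

\begin{lemma}\label{frontier}
For each $k\le B$, the value $C_v(k)$ is attained by a summary tree that divides no subtree of a non-major child, and uses at most $3B/4$ nodes for $T_u$ for every frontier node $u$.
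\end{lemma}
\begin{proof}
Apply Theorem~\ref{struct} from the top down. By~\eqref{prefixlong}, the resulting optimal tree has the first property. We may also assume that it divides no subtree of size $0$. Suppose it uses $k_u>3B/4$ nodes for $T_u$, where $u$ is on the frontier. Then $s_u>0$. The proper ancestors of $u$ in $T_v$ are separate summary nodes, so there are fewer than $B/4$ of them. Hence $u$ is eligible. Since $u\notin R$, more than $B^5$ eligible nodes have size at least $s_u$.

Call an eligible node \emph{large} if its size exceeds $Bs_u/2$. We claim that the tree formed by the large nodes has more than $B$ leaves. Suppose not. A downward path of eligible nodes has at most $B/4+1\le B/2$ nodes, so there are at most $B^2/2$ large nodes. A topmost non-large eligible node is either $v$ or a major child of a large node, so there are at most $B^3$ of those. Within the subtree of each, the eligible nodes of size at least $s_u$ form a tree with at most $B/2$ leaves, and hence at most $B^2/4$ nodes. This gives at most $B^2/2+B^5/4<B^5$ eligible nodes of size at least $s_u$, a contradiction.

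Now collapse $T_u$ to one node. This frees $k_u-1\ge B/2$ nodes and, by Lemma~\ref{step}(b), raises the cost by less than $Bs_u$. By the claim, two incomparable large nodes $x,y$ lie in the same summary node, which must contain all of $T_x$ and $T_y$. Refine it along the path to $x$ until $T_x$ is a summary node by itself. Each edge of the path requires at most two new nodes, a singleton and a group, so at most $B/2$ are needed. Since $h\ge0$ and $h$ is monotone, the cost falls by at least $h(s_x,s_y)$, which exceeds $Bs_u$ by~\eqref{hbounds}. This contradicts optimality. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{large}]
A call with root $v$ and budget $B$ first finds $R$ by best-first search from $v$. It then computes the tables of the at most $2B^6$ frontier nodes recursively, with budget $\lfloor3B/4\rfloor$. Non-major children of nodes in $R$ are treated as items of length~$1$. Finally it processes the nodes $x\in R$ bottom-up. The table of $x$ has first entry $f(s_x)$ and $k$th entry $f(w_x)+G(k-1)$ for $2\le k\le\min\{n_x,B\}$, where $G$ is computed from the children of $x$ by Corollary~\ref{sibtime}, with $B$ in place of $K$.

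These tables give the least costs among summary trees obeying the limits just imposed on the frontier and on the non-major children. The merge of Lemma~\ref{step}(b) preserves those limits, so the tables are items and the corollary applies. By Lemma~\ref{frontier}, the table of $v$ is $C_v$.

Selecting the major children of $x\in R$ takes $O(d_x)$ time. A node lies in $R$ for at most one call, so this is $O(n)$ overall. The remaining work is $O(B^3)$ per node of $R$, and so $O(B^8)$ per call.

Stop the recursion after $t=\lfloor(\log_Kn)/8\rfloor$ levels, or earlier if the budget drops below $4$. As $2K^6\le K^8$, these levels take $O(n+K^{8t})=O(n)$ time. The remaining subtrees are disjoint, and their budgets are at most $\max\{3,(3/4)^tK\}$. This is $O(L)$ because $\lg(4/3)>8/20$. By Theorem~\ref{main} they take $O(L^{\alpha-1}n)$ time in total.

If $n\ge K^{20\lg K}$, then $L\le2$ and we may take $\alpha=2$. Each optimal tree is recovered from $O(K)$ walks of length at most $K$, so all $K$ trees take $O(K^3\log n)=O(n)$ time. For smaller $n$, Theorem~\ref{main}(a) takes $K^{O(\log K)}$ time. \qed
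\end{proof}

\section{Equivalence with Convolution}\label{sec:equiv}

The \emph{gain} of a summary tree of $T_v$ is $f(s_v)$ minus its cost. For the whole tree, the gain is $W$ times the entropy. Replacing each entry $z$ by $Q-z$ interchanges $(\min,+)$- and $(\max,+)$-convolution, and we use the latter. We begin by storing a sequence in a path.

\begin{lemma}\label{path}
Let $L,Q\ge1$, let $X:\{0,\dots,L\}\to\{0,\dots,Q\}$, and let $\lambda=1/(8LQ)$. In $O(L\log(2LQ))$ time one can construct a path with $L+1$ nodes and total weight $1$ whose $(a+1)$-node summary tree has gain within $\lambda/20$ of $\lambda(aQ+X(a)-X(0))$, for every $0\le a\le L$.
\end{lemma}
\begin{proof}
Let $\delta_a=\lambda(Q+X(a)-X(a-1))\in[0,1/(4L)]$. Choose the weights from the top down. If weight $r$ remains when we reach the $a$th node, $1\le a\le L$, give that node a weight $w\in[0,r/2]$ with
\[
\delta_a-\lambda/(20L)\le h(w,r-w)\le\delta_a.
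\]
By~\eqref{hbounds}, $w\le\delta_a/2$, so $r\ge7/8$ throughout. On $[0,r/2]$ the function $h(w,r-w)$ is concave and increases from $0$ to $r$, so such a $w$ exists. Over an interval of length $\xi$ it varies by at most $h(\xi,r-\xi)=O(\sqrt\xi)$, so bisection finds $w$ in $O(\log(2LQ))$ steps. The last node takes the remaining weight.

The $(a+1)$-node summary tree separates the first $a$ nodes from the rest. Its gain is the sum of the first $a$ values $h(w,r-w)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{equiv}]
(ii) $\Rightarrow$ (i). Given $X,Y$ indexed by $0,\dots,L$, attach their paths to a root of weight $0$, and let $K=n=2L+3$. A summary tree with $c+3$ nodes, $c\ge0$, gives the paths $a+1$ and $b+1$ nodes, where $a+b=c$. The best gain is thus within $\lambda/10$ of
\[
2+\lambda\Bigl(cQ-X(0)-Y(0)+\max_{a+b=c}(X(a)+Y(b))\Bigr).
\]
Since $W=2$, the entropies to within $\epsilon=\lambda/10$ determine all these integer maxima by rounding.

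(i) $\Rightarrow$ (ii). Scale so that $W=1$, and let $\eta=\epsilon/(2n)$. Run the algorithm of Section~\ref{sec:exact}, but before evaluating a chain round its edge costs up to multiples of $\eta$, by bisection. After scaling and shifting, all convolutions involve nonnegative integers bounded by a polynomial in $n/\epsilon$.

A table $\widetilde C\ge C_x$ computed in this way need not be an item. To repair it, set $\widetilde C(1)=f(s_x)$ and then, in two linear passes, compute
\[
\widehat C(t)=\min_{t'}\bigl(\widetilde C(t')+s_x\max\{0,t'-t\}\bigr).
\]
This table is nonincreasing, and consecutive entries differ by at most $s_x$. Since $C_x$ has the same two properties, $C_x\le\widehat C\le\widetilde C$. In particular $\widehat C(1)=f(s_x)$. So $\widehat C$ is an item, and Lemma~\ref{siblings} applies to the chain built from it, before rounding.

By induction, no value is underestimated. The error at the top of a heavy path is at most the sum of the errors at the light children of its nodes, plus $\eta(d_v+1)$ for each node $v$ of the path. The error at the root is therefore at most $2n\eta=\epsilon$. \qed
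\end{proof}

\noindent{\sc Note}. For the exact problem, our upper bound uses real convolution while the converse gives integer convolution. The gap arises only because Lemma~\ref{path} solves $h(w,r-w)=\delta$ approximately. If the model solves this equation in unit time, the same construction reduces real convolution to the exact problem.

\medskip
The instances above have $n=K$ and use every value of $k$. We finish with instances that have a single $k$ and much larger $n$. A \emph{triple of length $L$} consists of sequences $X,Y,Z:\{0,\dots,L\}\to\{0,\dots,Q\}$, each beginning with $0$. Its \emph{value} is
\[
\max_{a+b+c=L}(X(a)+Y(b)+Z(c)).
\]
Sequences that do not begin with $0$, or that have missing entries, can be accommodated. Shift all indices by one, increase $L$ by $3$, add $3Q$ to each original entry, and fill the other positions with $0$. A sum of three original entries is then at least $9Q$, and any other sum is at most $8Q$.

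\begin{theorem}\label{batch}
Let $t\ge0$ and $L\ge3$. Given $L^t$ triples of length $L$, one can construct in $O(n\log(LQ))$ time a tree with $n=\Theta(L^{t+1})$ nodes and a number $k=\Theta(2^tL)$, such that the largest of the values of the triples can be read off from the maximum entropy of a $k$-node summary tree.
\end{theorem}
\begin{proof}
Let $e_0=L+3$ and $e_q=2e_{q-1}+L-1$, so that $e_q=\Theta(2^qL)$. A \emph{level-$q$ tree} begins with a \emph{stem}, a path of $e_q$ nodes of weight $0$. If $q=0$, the three paths that Lemma~\ref{path} builds for one triple hang from the last stem node. If $q\ge1$, then $L$ level-$(q-1)$ trees hang from it. Our tree is a level-$t$ tree containing all the triples, and $k=2e_t$. The number of nodes is
\[
n=3(L+1)L^t+\sum_{q=0}^tL^{t-q}e_q=\Theta(L^{t+1}),
\]
and $k\le n$ by induction on $t$.

We determine the best gain of a level-$q$ tree with $2e_q$ summary nodes. A positive gain requires every stem node to be a singleton, with at least two further nodes. After the stem, there remains a plan of count at most $e_q$ for children of a common size $s>0$. There are at most $e_q$ of these children.

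An optimal plan needs no group. Indeed, detaching a member from a group of two or more gains at least $2s$. If all budgets are $1$, the extra node is available. Otherwise it can be taken from another child at a loss of at most $s$.

For $q=0$ the budgets are $a+1,b+1,c+1$, and since gains are nondecreasing we may assume $a+b+c=L$. The best gain is then within $3\lambda/20$ of $3\lg3+\lambda(LQ+V)$, where $V$ is the value of the triple.

For $q\ge1$, two children with positive gain would require a count of at least $2(e_{q-1}+2)+L-2>e_q$. So it is optimal to give one node to all children but one, which receives $2e_{q-1}$. The best gain is $3L^q\lg L$ plus the largest of the best gains of the children.

By induction, the best gain of the whole tree is within $3\lambda/20$ of a known constant plus $\lambda$ times the largest value. Rounding recovers that value. \qed
\end{proof}

For $t\le\lg L$, these instances contain $\Theta(n/L)$ unrelated triples of length $L=k/2^{\Theta(\log_kn)}$. The bound of Theorem~\ref{large} is the cost of $n/L$ convolutions of a length $L$ of the same form. We have not matched the constants in the two exponents.

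\begin{corollary}
If the maximum entropy for a single given $k$ can be computed in $O(n+k^2)$ time, then integer sequences of length $m$ can be convolved in $\widetilde O(m^{5/3})$ time. If it can be computed in $O(n)$ time, they can be convolved in $\widetilde O(m^{3/2})$ time.
\end{corollary}
\begin{proof}
Suppose that one can decide in time $\tau(m)$ whether $X(a)+Y(b)\le Z(a+b)$ for all $a+b\le m$. Then convolution takes $\widetilde O(m\,\tau(\sqrt m))$ time~\cite{BIS,CMWW}. After reversing and complementing $Z$, this decision follows from the value of one triple of length $O(m)$. Under the second hypothesis, Theorem~\ref{batch} with $t=0$ gives $\tau(m)=\widetilde O(m)$.

Under the first hypothesis, cut $X$ and $Y$ into blocks of $\ell=\lceil m^{2/3}\rceil$ entries. Each pair of blocks interacts with fewer than $2\ell$ consecutive entries of $Z$, and so defines a triple of a common length $L=\Theta(\ell)$. There are $O((m/\ell)^2)=O(L)$ pairs. They are handled by a constant number of applications of Theorem~\ref{batch} with $t=1$, each having $n+k^2=O(L^2)$. Hence $\tau(m)=\widetilde O(m^{4/3})$. \qed
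\end{proof}

\end{document}
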